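\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Close neighbourhoods and maps of large rank]{Close neighbourhoods in vertex-primitive digraphs and the synchronisation of maps of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E18; Secondary 20B15, 20M20}
\keywords{vertex-primitive digraphs, synchronising groups, approximate groups, expansion}

\begin{abstract}
Let $\Gamma$ be a vertex-primitive digraph whose valency $d$ is large and at most half its order. We show that, if two neighbourhoods differ in at most $d^{1-\eps}$ vertices, then $\Gamma$ is a Cayley digraph on $\ZZ_p^m$ with $m\leq 1/\eps$. We then consider the conjecture that a primitive group of degree $n$ synchronises every non-invertible map of rank greater than $n/2$. We prove it for all groups whose orbital graphs are good enough expanders. These include the groups of Lie type over large fields, of any rank, in their maximal parabolic actions and their two-factor diagonal actions.
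\end{abstract}

\maketitle

\section{Introduction}
Groups and digraphs are finite throughout, and our terminology is explained in Section~\ref{sec:prelim}. Let $\Gamma$ be a vertex-primitive digraph on $\Omega$, other than $\emptyset$ and $\Omega\times\Omega$. Distinct vertices of $\Gamma$ have distinct neighbourhoods, and
$$\kappa(\Gamma):=\min\{|\Gamma(\alpha)\setminus\Gamma(\beta)|:\alpha\neq\beta\}$$
measures how close two of them can be. Spiga and Verret~\cite{SV} proved a structure theorem which is strongest for small $\kappa(\Gamma)$, and they classified the digraphs with $\kappa(\Gamma)=1$. Our first result allows $\kappa(\Gamma)$ to be almost as large as the valency.

\begin{theorem}\label{theorem:main}
For every $\eps\in(0,1)$ there is a constant $C$ with the following property. Let $G$ be a primitive group of degree $n$, let $\Gamma$ be a $G$-invariant digraph of valency $d$ and let $\delta:=\min\{d,n-d\}$. If $\delta\geq C$ and $\kappa(\Gamma)\leq\delta^{1-\eps}$, then
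\begin{enumerate}
\item $G$ has a regular normal subgroup $\ZZ_p^m$, with $p$ prime and $m\leq 1/\eps$, so that $\Gamma$ is a Cayley digraph on $\ZZ_p^m$,
\item the point-stabilisers of $G$ have order at most $C$, and
\item $\kappa(\Gamma)\geq\delta^{1-1/m}-\delta/p$.
\end{enumerate}
\end{theorem}

For each $m$ there are examples with $\kappa(\Gamma)=\delta^{1-1/m}$ (see Remark~\ref{rem:sharp}), so the bound on $m$ is best possible.

The motivation in~\cite{SV} came from synchronisation. Ara\'ujo, Bentz, Cameron, Royle and Schaefer~\cite{ABCRS} conjectured that a primitive group of degree $n$ synchronises every non-invertible map of rank greater than $n/2$ (see~\cite{ACS,CameronSurvey} for surveys of the area). This is known for maps of rank $n-1$~\cite{Rystsov}, $n-2$~\cite{ArCam}, $n-3$ and $n-4$~\cite{ABCRS}. For groups of permutation rank $3$, it follows from Roberson's theorem on strongly regular graphs~\cite{Roberson}.

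Our second result bounds the rank of a map which is not synchronised in terms of $\lambda(G)$, the largest absolute value of a nontrivial normalised eigenvalue of an orbital graph of $G$.

\begin{theorem}\label{theorem:spectral}
Let $G$ be a transitive group of degree $n$ with $\lambda:=\lambda(G)<1$. If $f$ is a non-invertible map which $G$ does not synchronise, then
$$\rank(f)\leq\frac{2\lambda}{1-\lambda^2}\,n.$$
In particular, the conjecture holds for $G$ when $\lambda\leq\sqrt5-2$.
\end{theorem}

This is sharp up to a factor of about $2$ (see Remark~\ref{rem:paley}). It proves the conjecture for several families of unbounded permutation rank, among them the maximal parabolic actions of all simple groups of Lie type over large fields (see Corollary~\ref{cor:families}).

We do not prove the conjecture in general. For an arbitrary primitive group with smallest nontrivial subdegree $s$, Theorem~\ref{theorem:main} shows that the non-invertible maps of rank greater than $n-cs^{1-\eps}$ are synchronised, where $c>0$ depends only on $\eps$ (see Theorem~\ref{theorem:sync}). The case of small $s$ is discussed in Section~\ref{sec:othercase}.

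\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs}
By a \emph{digraph} on $\Omega$ we mean a subset $\Gamma$ of $\Omega\times\Omega$, and we call it a \emph{graph} if it is symmetric. We write $\Gamma(\alpha):=\{\beta:(\alpha,\beta)\in\Gamma\}$ for the \emph{neighbourhood} of $\alpha$. If $\Gamma$ is invariant under a transitive group, then all neighbourhoods have the same size $d$, the \emph{valency}, and each vertex lies in exactly $d$ of them. In this case $|\Gamma(\alpha)\setminus\Gamma(\beta)|$ is symmetric in $\alpha$ and $\beta$ and satisfies the triangle inequality. It is unchanged when $\Gamma$ is replaced by $(\Omega\times\Omega)\setminus\Gamma$.

\subsection{Groups}
Let $G$ be a transitive group on $\Omega$ and let $n:=|\Omega|\geq2$. We say that $G$ is \emph{primitive} if the only $G$-invariant equivalence relations are equality and $\Omega\times\Omega$. A digraph is \emph{vertex-primitive} if it is invariant under a primitive group. The orbits of $G$ on ordered pairs of distinct points are its \emph{nontrivial orbitals}, and their valencies are the \emph{nontrivial subdegrees}.

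We give $\RR^\Omega$ its usual inner product. We write $\one$ for the all-one vector and $\one_X$ for the indicator function of $X\subseteq\Omega$. For a nontrivial orbital $O$ with adjacency matrix $A_O$ and valency $d_O$, let
$$M_O:=\frac{A_O+A_O^{\mathsf T}}{2d_O}.$$
We define $\lambda(G)$ to be the largest operator norm of one of the $M_O$ on $\one^\perp$. Suppose that $N$ is a nonnegative symmetric $G$-invariant matrix with zero diagonal and row sums $1$. Then $N$ is a convex combination of the $M_O$, so its norm on $\one^\perp$ is at most $\lambda(G)$. In particular, enlarging $G$ does not increase $\lambda(G)$.

\subsection{A few basic results}
The first lemma is well known.

\begin{lemma}\label{lemma:basic}
Let $G$ be primitive on $\Omega$ and let $\Gamma$ be a $G$-invariant digraph.
\begin{enumerate}
\item If $\Gamma$ is a graph joining some two distinct vertices, then it is connected.
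\item If $\emptyset\neq\Gamma\neq\Omega\times\Omega$, then distinct vertices have distinct neighbourhoods.
\end{enumerate}
\end{lemma}
\begin{proof}
Lying in the same component and having the same neighbourhood are $G$-invariant equivalence relations. If all vertices have the same neighbourhood, then this set is $G$-invariant, hence is $\emptyset$ or $\Omega$.
\end{proof}

We will use the following form of the theorem of Breuillard, Green and Tao on approximate groups~\cite[Theorem~1.6]{BGT}.

\begin{theorem}\label{theorem:BGT}
For every $K\geq1$ there is an integer $c$ with the following property. Let $A$ be a symmetric subset of a group $G$ with $1\in A$, and suppose that $A^2\subseteq XA$ for some symmetric $X\subseteq A^3$ with $|X|\leq K$. Then there are subgroups $N\trianglelefteq L\leq G$ such that $L/N$ is nilpotent, $N\subseteq A^4$, and $A$ is covered by $c$ left cosets of $L$.
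\end{theorem}

\section{Proof of Theorem~\ref{theorem:main}}

We will see that a small value of $\kappa(\Gamma)$ produces an invariant graph of slow growth. We first show that only affine groups have such graphs. The argument follows the derivation of Gromov's theorem in~\cite[Section~11]{BGT}. The proposition is also a consequence of the structure theorem of Tessera and Tointon~\cite{TT} for vertex-transitive graphs.

\subsection{Graphs of slow growth}

\begin{proposition}\label{prop:growth}
For every $D\geq1$ there is a constant $C_1$ with the following property. Let $G$ be primitive, let $\Sigma$ be a connected $G$-invariant graph and let $b(i)$ be the size of a ball of radius $i$ in $\Sigma$. Suppose that $b(\ell)\leq\ell^D$ for some integer $\ell\geq C_1$ not exceeding the diameter of $\Sigma$. Then $G$ has an elementary abelian regular normal subgroup of index at most $C_1$.
\end{proposition}
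\begin{proof}
Let $K:=5^{8D}$ and let $c$ be the integer given by Theorem~\ref{theorem:BGT} for $2K$. We choose $C_1\geq c!$ large enough that every $\ell\geq C_1$ satisfies
\begin{equation}\label{eq:large}
\ell\geq5^4,\qquad \ell^{1/4}\geq5c,\qquad \ell>8c\,\ell^{1/2}.
\end{equation}

Let $t\geq1$ be the largest integer with $5^{4t}\leq\ell$. Then
$$b(5^{2t})\leq\ell^D<5^{4(t+1)D}\leq K^t.$$
Hence some $j\in\{5^t,5^{t+1},\ldots,5^{2t-1}\}$ satisfies $b(5j)\leq Kb(j)$. By~\eqref{eq:large}, we have $c\leq j\leq\ell^{1/2}$.

Fix a vertex $\alpha$ and let $S$ be the set of elements of $G$ that move $\alpha$ a distance at most $1$. This set is symmetric and contains $G_\alpha$. By induction on $i\geq1$, the set $S^i$ consists of the elements that move $\alpha$ a distance at most $i$. Thus $S$ generates $G$ and $|S^i|=|G_\alpha|\,b(i)$.

Let $X\subseteq S^{4j}$ be maximal such that the sets $xS^j$ with $x\in X$ are pairwise disjoint. These sets lie in $S^{5j}$, so $|X|\leq K$. By maximality, $S^{4j}\subseteq XS^{2j}$. We may therefore apply Theorem~\ref{theorem:BGT} to $A:=S^{2j}$ and $X\cup X^{-1}$. Let $N$ and $L$ be the resulting subgroups.

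As $i$ increases from $0$, the number of left cosets of $L$ that meet $S^i$ increases strictly until all of them are met. Since $S^{2j}$ meets at most $c$ cosets and $2j\geq c$, we obtain $|G:L|\leq c$. Let $L_0$ be the core of $L$ in $G$, so that $|G:L_0|\leq c!$. The degree of $G$ exceeds $\ell\geq c!$, hence $L_0\neq1$ and $L_0$ is transitive.

Let $N_0:=N\cap L_0$. As $N_0\subseteq S^{8j}$, its elements move $\alpha$ a distance at most $8j$. As $N_0$ is normal in the transitive group $L_0$, they move every vertex a distance at most $8j$. The same is then true of the conjugates of $N_0$ in $G$. There are at most $c$ of these, since $L$ normalises $N_0$, and each of them is normal in $L_0$. Their product is therefore a normal subgroup of $G$ whose elements move $\alpha$ a distance at most $8cj<\ell$. This subgroup is intransitive, hence trivial. It follows that $L_0$ embeds in $L/N$ and is nilpotent.

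Let $V$ be a minimal normal subgroup of $G$ contained in the centre of $L_0$. Then $V$ is elementary abelian and transitive, so it is regular and self-centralising. Thus $V=L_0$ and $|G:V|\leq c!\leq C_1$.
\end{proof}

\subsection{Affine groups}

\begin{lemma}\label{lemma:LW}
Let $G$ be a primitive group with a regular normal subgroup $\ZZ_p^m$ and let $\Gamma$ be a $G$-invariant digraph of valency $d$, with $0<d<p^m$. Then $\kappa(\Gamma)\geq d^{1-1/m}-d/p$.
\end{lemma}
\begin{proof}
Write $\kappa:=\kappa(\Gamma)$. Since $\kappa\geq1$, we may assume that $m\geq2$. Identify $\Omega$ with $\ZZ_p^m$ and let $S:=\Gamma(0)$, so that $\Gamma(v)=S+v$. There is a vector $e\neq0$ with $|S\setminus(S+e)|=\kappa$. The stabiliser $G_0$ is an irreducible linear group preserving $S$, so the $G_0$-orbit of $e$ contains a basis $e_1,\ldots,e_m$, and $|S\setminus(S+e_i)|=\kappa$ for all $i$.

At most $d/p$ cosets of $\langle e_i\rangle$ lie inside $S$. Every other coset that meets $S$ contains an element of $S\setminus(S+e_i)$. Hence the projection of $S$ along $e_i$ has size at most $\kappa+d/p$. The Loomis--Whitney inequality~\cite{LW} states that the product of the sizes of these $m$ projections is at least $|S|^{m-1}$. Thus $d^{m-1}\leq(\kappa+d/p)^m$.
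\end{proof}

\subsection{Conclusion of the proof}
Passing to the complement if necessary, we assume that $\delta=d\leq n/2$. Write $\kappa:=\kappa(\Gamma)$ and $\ell:=\lfloor d/(2\kappa)\rfloor$. Let $\Sigma$ be the graph in which $\alpha$ and $\beta$ are adjacent when $|\Gamma(\alpha)\setminus\Gamma(\beta)|=\kappa$. By Lemma~\ref{lemma:basic}, it is connected. If $\alpha$ and $\beta$ are at distance $i$ in $\Sigma$, then
\begin{equation}\label{eq:triangle}
|\Gamma(\alpha)\cap\Gamma(\beta)|\geq d-i\kappa.
\end{equation}
As in~\cite{SV}, double counting gives
\begin{equation}\label{eq:count}
\sum_{\beta\in\Omega}|\Gamma(\alpha)\cap\Gamma(\beta)|=d^2.
\end{equation}
By~\eqref{eq:triangle}, each $\beta$ at distance at most $\ell$ from $\alpha$ contributes at least $d/2$ to this sum. Hence $b(\ell)\leq2d$. On the other hand, some term of~\eqref{eq:count} is at most $d^2/n\leq d/2$, so~\eqref{eq:triangle} shows that $\Sigma$ has diameter at least $\ell$.

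Since $\kappa\leq d^{1-\eps}$, for $C$ large enough we have $\ell\geq d^{\eps/2}$ and
$$b(\ell)\leq2d\leq\ell^{4/\eps}.$$
For $C$ large enough, Proposition~\ref{prop:growth} thus applies with $D=4/\eps$. We conclude that $G$ has a regular normal subgroup $\ZZ_p^m$ and that $|G_0|\leq C_1\leq C$. This proves~(2), and Lemma~\ref{lemma:LW} gives~(3).

It remains to bound $m$. An orbit of $G_0$ spans $\ZZ_p^m$, so $m\leq C_1$. By~(3),
$$d^{1-\eps}\geq\kappa\geq d^{1-1/m}\left(1-(d/n)^{1/m}\right)\geq d^{1-1/m}\left(1-2^{-1/m}\right)\geq\frac{d^{1-1/m}}{2m}.$$
Hence $d^{\eps-1/m}\leq2C_1$. If $m>1/\eps$, then $\eps-1/m\geq\eps-1/(\lfloor1/\eps\rfloor+1)>0$, and $d$ is bounded in terms of $\eps$. This is impossible for $C$ large enough.\hfill\qed

\begin{remark}\label{rem:sharp}
Let $p$ be an odd prime, let $3\leq2t+1\leq p/2$ and let $\Gamma$ be the Cayley digraph on $\ZZ_p^m$ with connection set $\{-t,\ldots,t\}^m$. The translations and the signed permutations of the coordinates generate a primitive group of automorphisms. We have $d=(2t+1)^m$ and $\kappa(\Gamma)=(2t+1)^{m-1}=d^{1-1/m}$.

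The hypothesis of Theorem~\ref{theorem:main} cannot be weakened to $\kappa(\Gamma)=o(\delta)$. Let $\Sym(6)\wr\Sym(t)$ act on the $n=6^t$ words of length $t$ over six letters. Join two words when their Hamming distance is at most $R$, with $R$ maximal subject to $d\leq n/2$. Then $d=n/2-O(n/\sqrt t)$ and $\kappa(\Gamma)\leq\binom{t-1}{R}5^R=O(d/\sqrt{\log d})$, but $n$ is not a prime power.
\end{remark}

\section{An application to synchronising groups}\label{sec:sync}

Let $G$ be a transitive group on $\Omega$ and let $f$ be a map from $\Omega$ to itself, written on the right. The \emph{rank} of $f$ is $|\Omega f|$, and its \emph{kernel classes} are the preimages of the points of $\Omega f$. The group $G$ \emph{synchronises} $f$ if some element of the monoid $\langle G,f\rangle$ has rank $1$. The following observation is due to Neumann~\cite{Neumann}.

\begin{lemma}\label{lemma:neumann}
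Let $r$ be the least rank of an element of $\langle G,f\rangle$, and let $\mathcal B$ be the set of kernel classes of the elements of rank $r$. Then every member of $\mathcal B$ has size $n/r$, and $\mathcal B$ is closed under taking preimages by elements of $\langle G,f\rangle$.
\end{lemma}
\begin{proof}
Let $h$ have rank $r$, let $A:=\Omega h$ and let $B$ be a kernel class of $h$. For $g\in G$, the map $hgh$ has rank $r$, so $|A^g\cap B|=1$. Averaging over $g$ gives $r|B|/n=1$. For $u\in\langle G,f\rangle$, the map $uh$ has the same image as $h$, so $Bu^{-1}$ is one of its kernel classes.
\end{proof}

\begin{theorem}\label{theorem:sync}
For every $\eps\in(0,1)$ there is a constant $c>0$ with the following property. Let $G$ be a primitive group of degree $n$ with smallest nontrivial subdegree $s$. Let $f$ be a map of rank $n-k<n$ which $G$ does not synchronise, and let $r$ be the least rank of an element of $\langle G,f\rangle$. Then
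\begin{enumerate}
\item $k\geq c\,s^{1-\eps}$, and
\item $k\geq c\min\{\sqrt n,\,n/r\}^{1-\eps}$, unless $G$ has a regular normal subgroup $\ZZ_p^m$ with $m\leq1/\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C\geq1$ be as in Theorem~\ref{theorem:main}, and let $c:=1/(2C)$ and $D:=Ck^{1/(1-\eps)}$. If $G$ satisfies~(1) and~(2) of that theorem, then $s\leq C$ and there is nothing to prove. We assume that it does not.

Let $\Lambda$ be a $G$-invariant digraph of valency $e$, with $0<e<n$, whose arcs are mapped to arcs by $f$. Choose $\alpha\neq\beta$ with $\alpha f=\beta f$. Then $f$ maps $\Lambda(\alpha)\cup\Lambda(\beta)$ into $\Lambda(\alpha f)$, and the preimage of the latter set has size at most $e+k$. Hence $\kappa(\Lambda)\leq k$, and Theorem~\ref{theorem:main} gives
\begin{equation}\label{eq:gap}
\min\{e,n-e\}\leq D.
\end{equation}

As in~\cite{ArCam}, let $\Gamma$ be the graph consisting of the pairs that no element of $\langle G,f\rangle$ maps to a single point. It is preserved by $G$ and by $f$. Let $d$ be its valency. The image of an element of rank $r\geq2$ is a clique, and some two distinct points are not adjacent since $f$ is not injective. Thus both $\Gamma$ and its complement contain a nontrivial orbital. By~\eqref{eq:gap}, we have $s\leq D$, which gives~(1).

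The members of $\mathcal B$ contain no edges of $\Gamma$, so $n-d\geq n/r$ by Lemma~\ref{lemma:neumann}. If $n-d\leq D$, then~(2) follows. Otherwise $d\leq D$, by~\eqref{eq:gap}. In this case, let $e_j$ be the valency of the relation of being at distance at most $j$ in the connected graph $\Gamma$. This relation is preserved by $G$ and by $f$. Choose $j\geq0$ maximal with $e_j\leq n/2$. By~\eqref{eq:gap}, we have $e_j\leq D$ and thus
$$n/2<e_{j+1}\leq e_j(d+1)\leq2D^2.$$
Hence $\sqrt n\leq2D$, and again~(2) follows.
\end{proof}

\section{Proof of Theorem~\ref{theorem:spectral}}\label{sec:spectral}

Let $f$ have rank $n-k<n$ and let $Z:=\Omega\setminus\Omega f$, so that $|Z|=k$. For $v\in\RR^\Omega$, define $v^f(\alpha):=v(\alpha f)$. With the notation of Lemma~\ref{lemma:neumann}, let
$$W:=\mathrm{span}\{\one_B-\one/r:B\in\mathcal B\}.$$
By that lemma, $W$ is a subspace of $\one^\perp$ which is invariant under $G$ and under $v\mapsto v^f$. It is nonzero because $r\geq2$. (The use of invariant subspaces in this subject goes back to Arnold and Steinberg~\cite{AS}.)

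The kernel of the endomorphism $v\mapsto v^f$ of $W$ is the space $W_Z$ of vectors in $W$ that vanish outside $Z$. Its image is contained in the space $W_f$ of vectors in $W$ that are constant on the kernel classes of $f$. Hence
\begin{equation}\label{eq:key}
\dim W-\dim W_f\leq\dim W_Z.
\end{equation}
We will bound the left-hand side from below and the right-hand side from above. Let $P$ be the orthogonal projection onto $W$, and let
$$\theta:=\frac{\dim W}{n},\qquad\gamma:=\min\{\theta,1-\theta\},\qquad\sigma:=(1-\lambda)\frac{n-k}{n}.$$
Note that $0<\theta<1$ and $0<\sigma\leq1$. As $P$ commutes with $G$, its diagonal entries are equal to $\theta$, and it is constant on each orbital.

\subsection{A lower bound}
If $(\alpha,\beta)$ lies in the nontrivial orbital $O$, then $nP(\alpha,\beta)=\tr(PM_O)$, and so $|P(\alpha,\beta)|\leq\lambda\theta$. The same argument applies to the projection $P'$ onto $W^\perp\cap\one^\perp$, and it gives $|P'(\alpha,\beta)|\leq\lambda(1-\theta)$. Since $P(\alpha,\beta)=-1/n-P'(\alpha,\beta)$, we obtain
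\begin{equation}\label{eq:entries}
P(\alpha,\beta)\leq\lambda\gamma\quad\textrm{whenever }\alpha\neq\beta.
\end{equation}

Let $Q$ be the orthogonal projection onto the space of vectors that sum to zero on every kernel class of $f$. Then $W_f=W\cap\ker Q$, so the left-hand side of~\eqref{eq:key} is $\rank(QP)$. The eigenvalues of $PQP$ lie in $[0,1]$, hence $\rank(QP)\geq\tr(PQP)=\tr(QP)$. Summing over the kernel classes $\Phi$ of $f$ and using~\eqref{eq:entries}, we find
\begin{equation}\label{eq:lower}
\dim W-\dim W_f\geq\sum_\Phi\Bigg((|\Phi|-1)\theta-\frac1{|\Phi|}\sum_{\substack{\alpha,\beta\in\Phi\\ \alpha\neq\beta}}P(\alpha,\beta)\Bigg)\geq k(\theta-\lambda\gamma).
\end{equation}

\subsection{An upper bound}
Let $R$ be the principal submatrix of $I-P$ indexed by $Z$. It is positive semidefinite, with kernel $W_Z$ and trace $k(1-\theta)$.

Let $N$ be the matrix with zero diagonal and off-diagonal entries $P(\alpha,\beta)^2/(\theta-\theta^2)$. As $P^2=P$, its row sums are $1$, and so its norm on $\one^\perp$ is at most $\lambda$. Splitting $\one_Z$ into its components along $\one$ and $\one^\perp$ gives
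$$\one_Z^{\mathsf T}N\one_Z\leq\frac{k^2}{n}+\lambda\left(k-\frac{k^2}n\right)=k(1-\sigma).$$
Therefore
$$\tr(R^2)\leq k(1-\theta)^2+\theta(1-\theta)k(1-\sigma)=k(1-\theta)(1-\theta\sigma).$$
The Cauchy--Schwarz inequality gives $\rank(R)\geq\tr(R)^2/\tr(R^2)$, whence
\begin{equation}\label{eq:upper}
\dim W_Z\leq k-\frac{k(1-\theta)}{1-\theta\sigma}.
\end{equation}

Combining~\eqref{eq:key}, \eqref{eq:lower} and~\eqref{eq:upper}, we obtain $\lambda\gamma\geq\theta(1-\theta)\sigma/(1-\theta\sigma)$, that is,
$$\lambda\geq\frac{\max\{\theta,1-\theta\}}{1-\theta\sigma}\,\sigma.$$
The fraction is at least $1/(2-\sigma)$. This is clear if $\theta\geq1/2$. If $\theta\leq1/2$, it follows from the identity $(1-\theta)(2-\sigma)-(1-\theta\sigma)=(1-\sigma)(1-2\theta)$. Thus $\sigma\leq2\lambda/(1+\lambda)$, which is the required bound on $n-k$. Finally, $2\lambda/(1-\lambda^2)\leq1/2$ when $\lambda\leq\sqrt5-2$.\hfill\qed

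\begin{remark}\label{rem:paley}
Let $q\geq5$ be an odd prime power and let $G$ be the group of maps $x\mapsto a^2x+b$ on $\mathbb F_{q^2}$, with $a\neq0$. Its orbital graphs are the Paley graph and its complement, so $\lambda(G)=1/(q-1)$. Let $\nu$ be a non-square. The projection onto $\mathbb F_q$ along $\nu\mathbb F_q$ is an endomorphism of the Paley graph, so it is not synchronised by $G$. Its rank is $n/q$, which is asymptotic to $\lambda(G)n$.
\end{remark}

\subsection{Groups with small $\lambda$}
The proof of the next lemma uses the method of angles between projections, due in this setting to Dymara and Januszkiewicz~\cite{DJ}. The point is that the bound does not depend on the rank.

\begin{lemma}\label{lemma:building}
Let $T$ be a simple group of Lie type over $\mathbb F_q$, acting on the cosets of a maximal parabolic subgroup. Then $\lambda(T)\leq4q^{-1/4}$.
\end{lemma}
\begin{proof}
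Identify $\Omega$ with the set of vertices of some type $i_0$ in the building of $T$. Each $i$-panel contains $q_i+1$ chambers, with $q_i\geq q$. On the space of functions on chambers, let $e_i$ be the orthogonal projection which averages over $i$-panels, and let $a_i:=1-e_i$.

A residue of type $\{i,j\}$ is a generalised polygon. The nontrivial singular values of its incidence matrix are at most $\sqrt{q_i}+\sqrt{q_j}$ (see~\cite{FH}). Hence $e_ie_j$ has norm at most $\eta:=2/\sqrt q$ on the functions that sum to zero on each such residue. It follows that the nonzero eigenvalues of $a_i+a_j$ are at least $1-\eta$. Thus $(a_i+a_j)^2\geq(1-\eta)(a_i+a_j)$, that is,
$$a_ia_j+a_ja_i\geq-\eta(a_i+a_j).$$
If $i$ and $j$ are not adjacent in the Coxeter diagram, then $a_i$ and $a_j$ commute, so $a_ia_j+a_ja_i\geq0$. Each node of the diagram has at most three neighbours. Therefore $\Delta:=\sum_ia_i$ satisfies $\Delta^2\geq(1-3\eta)\Delta$. The kernel of $\Delta$ consists of the constants, so $\Delta\geq1-3\eta$ on their orthogonal complement.

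Let $v\in\RR^\Omega$ be orthogonal to $\one$, and regard it as a function on chambers. Then $a_iv=0$ for $i\neq i_0$, and hence
$$\|e_{i_0}v\|^2=\|v\|^2-\langle v,\Delta v\rangle\leq3\eta\|v\|^2.$$
The operator $t_i:=e_i-a_i/q_i$ averages over the other chambers in the same $i$-panel. It has norm at most $1$, and
$$\|t_{i_0}v\|\leq(\sqrt{3\eta}+1/q)\|v\|\leq4q^{-1/4}\|v\|.$$

A nontrivial orbital $O$ corresponds to a nontrivial double coset of the parabolic subgroup of cotype $i_0$ in the Weyl group. A shortest element of this double coset has a reduced word $i_1\cdots i_l$ with $i_l=i_0$. The function $A_Ov/d_O$ is obtained by averaging $t_{i_1}\cdots t_{i_l}v$ over the chambers through each vertex of type $i_0$. Its norm, as a function on chambers, is therefore at most $\|t_{i_0}v\|$, and the result follows.
\end{proof}

\begin{corollary}\label{cor:families}
There is an absolute constant $q_0$ such that a primitive group $G$ of degree $n$ synchronises every non-invertible map of rank greater than $n/2$ in each of the following cases.
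\begin{enumerate}
\item $G$ contains a simple group $T$ of Lie type over $\mathbb F_q$, with $q\geq q_0$, acting on the cosets of a maximal parabolic subgroup of $T$.
\item $G$ is of diagonal type with socle $T\times T$, where $T$ is of Lie type over $\mathbb F_q$ and $q\geq q_0$.
\item $s\mu\geq18n$, where $s$ is the smallest nontrivial subdegree of $G$ and $\mu$ is the least dimension of a nonzero $G$-invariant subspace of $\one^\perp$.
\end{enumerate}
In cases~$(1)$ and~$(2)$, a non-invertible map which is not synchronised has rank $O(q^{-1/4}n)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem:spectral}, it suffices to bound $\lambda(G)$. In case~(1), we use Lemma~\ref{lemma:building}.

In case~(2), the orbitals of $T\times T$ are the Cayley digraphs of the conjugacy classes of $T$. The eigenvalues of the $M_O$ on $\one^\perp$ are thus the real parts of the ratios $\chi(g)/\chi(1)$, where $g\neq1$ and $\chi$ is a nontrivial irreducible character of $T$. Gluck~\cite{Gluck} proved that these ratios are $O(q^{-1/2})$, with an absolute implied constant.

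In case~(3), each eigenspace of $M_O$ on $\one^\perp$ is $G$-invariant, and $\tr(M_O^2)\leq n/d_O$. Hence $\lambda(G)^2\leq n/(s\mu)\leq1/18<(\sqrt5-2)^2$.
\end{proof}

For example, case~(3) includes every primitive Frobenius group whose point-stabilisers have order at least $\sqrt{18n}$.

\section{The case of a small subdegree}\label{sec:othercase}

Our results say least when $G$ has a very small subdegree. For affine groups, which include the exceptions in Theorem~\ref{theorem:sync}~(2), the space $W$ gives a further bound.

\begin{proposition}\label{prop:affine}
Let $G$ be a primitive group with a regular normal subgroup $\ZZ_p^m$. If $G$ does not synchronise a map $f$ of rank $n-k<n$, then $k>p/2$.
\end{proposition}
\begin{proof}
We keep the notation of Section~\ref{sec:spectral} and identify $\Omega$ with $\ZZ_p^m$. By primitivity, the functions in $W$ separate the points of $\Omega$. Hence $W_f\neq W$, and~\eqref{eq:key} gives a nonzero $v\in W_Z$. As $W$ is spanned by rational vectors, we may take $v$ to be rational.

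Let $w(\alpha):=|\alpha f^{-1}|-1$. For $u\in W$, we have $\langle u,w\rangle=\langle u^f,\one\rangle-\langle u,\one\rangle=0$. In particular, $w$ is orthogonal to all translates of $v$. Thus, at each character of $\ZZ_p^m$, the Fourier transform of $v$ or that of $w$ vanishes. Both vectors are rational and sum to zero. It follows that, for each nonzero linear form $\varphi$, one of $v$ and $w$ sums to zero on every level set of $\varphi$.

Fix $\alpha$ with $v(\alpha)\neq0$ and fix $\beta\in Z$, so that $w(\beta)=-1$. Then every nonzero linear form vanishes on a vector $\alpha-\alpha'$ with $\alpha'\in Z\setminus\{\alpha\}$, or on a vector $\beta-\beta'$ with $w(\beta')>0$. There are at most $2k-1$ such vectors, and they are nonzero. Since $p$ hyperplanes cannot cover the dual of $\ZZ_p^m$, we have $2k-1>p$.
\end{proof}

Each nontrivial suborbit of such a group spans $\ZZ_p^m$, so $m\leq s$. Together with Theorem~\ref{theorem:sync}~(1), this bounds $n$ in terms of $k$. Hence, for each $k\geq1$, all but finitely many primitive affine groups synchronise every map of rank $n-k$.

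We do not know whether the same is true of all primitive groups. For fixed $k$, Theorem~\ref{theorem:sync} shows that the possible exceptions have a bounded nontrivial subdegree. By the Sims conjecture, proved in~\cite{CPSS} using the classification of the finite simple groups, their point-stabilisers have bounded order.

We end by explaining why the exponent $1/2$ in Theorem~\ref{theorem:sync} is tied to this question. The proof of that theorem shows that, outside the affine exceptions, a non-invertible endomorphism of a non-null vertex-primitive graph of order $n$ and valency at most $n/2$ misses at least $c\,n^{(1-\eps)/2}$ vertices. Now let $f$ be a non-invertible endomorphism of an arbitrary non-null vertex-primitive graph $\Gamma$ of order $n$, missing $k$ vertices. The Cartesian square of $\Gamma$ is vertex-primitive, of order $n^2$ and valency less than $2n$. It has an endomorphism $f\times\mathrm{id}$ which misses $kn$ vertices. Replacing the exponent $(1-\eps)/2$ by any constant greater than $1/2$ would therefore give a polynomial lower bound on $k$, whatever the subdegrees.

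\end{document}
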